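\documentclass[11pt, a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newtheorem{conj}{Conjecture}
\newtheorem{problem}{Problem}

\title{Judicious $k$-Partitions with Large Cuts\\ in Weighted and Unweighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-partitions of a graph that have a heavy cut and no heavy part. For every $k\ge2$, we prove that an edge-weighted graph $G$ of order $n\ge k$ has a $k$-partition whose cut has weight at least
\[
\frac{k-1}{k}w(G)+\frac1{2k}\left(k-1-\frac{\lfloor (k-2)^2/4\rfloor}{n-1}\right)d_w(G)
\]
and whose parts each have weight at most $\frac{w(G)}{k^2}+\frac{k-1}{2k^2}\Delta_w(G)$. Here $d_w(G)$ and $\Delta_w(G)$ are the average and maximum weighted degrees. This was conjectured by Gutin, Nielsen, Yeo and Zhou, who proved it for $k\le3$. For unweighted graphs, we obtain simultaneous bounds in terms of the number of edges, with a cut bound that is exact for every complete graph. They settle, for all $k$, two problems posed by Bollob\'as and Scott in 2002.
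\end{abstract}

\section{Introduction}

All graphs are finite and simple. In a $k$-\emph{partition} $(V_1,\dots,V_k)$ of a graph $G$, the vertex set is split into $k$ non-empty parts. We write $e(G)$ for the number of edges of $G$ and $e(V_1,\dots,V_k)$ for the number of edges joining different parts. The Max $k$-Cut problem is to maximize $e(V_1,\dots,V_k)$, whereas the judicious partitioning problem of Bollob\'as and Scott \cite{BS93} is to minimize $\max_i e(G[V_i])$. We are interested in partitions that do well in both problems.

Let $h=h(G)=\sqrt{2e(G)+1/4}-1/2$, so that $e(G)=\binom{h+1}{2}$. Extending the bound of Edwards \cite{Edwards} for $k=2$, Bollob\'as and Scott \cite{BS02cut} showed that some $k$-partition satisfies
\begin{equation}\label{eq:BScut}
e(V_1,\dots,V_k)\ge\frac{k-1}{k}e(G)+\frac{k-1}{2k}h-\frac{(k-2)^2}{8k}.
\end{equation}
(The constant term is given in its corrected form; see \cite{KW}.) In \cite{BS99} they showed that some $k$-partition satisfies
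\begin{equation}\label{eq:BSmax}
\max_{i\in[k]}e(G[V_i])\le\frac{e(G)}{k^2}+\frac{k-1}{2k^2}h,
\end{equation}
and that for $k=2$ one partition can satisfy both inequalities. They then asked the following two questions.

\begin{problem}\cite{BS02}\label{prob:1}
Does every graph have a $k$-partition satisfying both \eqref{eq:BScut} and \eqref{eq:BSmax}?
\end{problem}

\begin{problem}\cite{BS02}\label{prob:2}
What is the largest $c(k)$ such that every graph $G$ has a $k$-partition with
$\binom{k+1}{2}e(G[V_i])+c(k)\sum_{j\ne i}e(G[V_j])\le e(G)$ for all $i\in[k]$?
\end{problem}

Xu and Yu \cite{XY09,XY11} obtained \eqref{eq:BSmax} together with a version of \eqref{eq:BScut} in which the subtracted constant is $17k/8$. After further work of Fan, Hou and Zeng \cite{FHZ}, Liu and Xu \cite{LX} lowered this constant to $(k-2)^2/(2(k-1))$. Kuang and Wang \cite{KW} answered Problem~\ref{prob:1} affirmatively for $k=3$ and for graphs with fewer than $2k^2$ edges, and they deduced that $c(3)=3/2$. As far as we know, both problems have remained open for every $k\ge4$.

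Now let $G$ be a weighted graph of order $n$, with weights $w:E(G)\to\mathbb R_{\ge0}$ and total weight $w(G)$. Let $\Delta_w(G)$ be the largest total weight of the edges at a vertex, and let $d_w(G)=2w(G)/n$. The weight of the edges joining different parts of a partition is denoted by $w(V_1,\dots,V_k)$. Put
\[
c_k=\left\lfloor\frac{(k-2)^2}{4}\right\rfloor .
\]
Gutin, Nielsen, Yeo and Zhou \cite{GNYZ} proved the following.

\begin{thm}\cite{GNYZ}\label{thm:GNYZ}
Let $n\ge k\ge2$. Every weighted graph $G$ of order $n$ has a $k$-partition with
$\max_i w(G[V_i])\le\frac{w(G)}{k^2}+\frac{k-1}{2k^2}\Delta_w(G)$.
If $k\in\{2,3\}$, then it can be chosen so that also $w(V_1,\dots,V_k)\ge\frac{k-1}{k}w(G)+\frac{k-1}{2k}d_w(G)$.
\end{thm}

For $k\ge4$, complete graphs show that this cut bound needs a correction term. Conjecture~1 of \cite{GNYZ} states that the correction needed for the cut alone also suffices for the simultaneous statement.

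\subsection{Our contribution}

Our first result is that conjecture. (Its two cases, $k$ even and $k$ odd, are combined here by the floor in $c_k$.)

\begin{thm}\label{thm:weighted}
Let $n\ge k\ge2$. Every weighted graph $G$ of order $n$ has a $k$-partition $(V_1,\dots,V_k)$ such that both
\begin{itemize}
\item[(i)] $w(V_1,\dots,V_k)\ge\frac{k-1}{k}w(G)+\frac1{2k}\left(k-1-\frac{c_k}{n-1}\right)d_w(G)$ and
\item[(ii)] $\max_{i\in[k]}w(G[V_i])\le\frac{w(G)}{k^2}+\frac{k-1}{2k^2}\Delta_w(G)$.
\end{itemize}
\end{thm}

Since $c_2=c_3=0$, this contains Theorem~\ref{thm:GNYZ}. For unweighted graphs we prove more than Problem~\ref{prob:1} asks for.

\begin{thm}\label{thm:unweighted}
Let $k\ge2$, let $G$ be a graph with at least $k$ vertices, and let $h=h(G)$. Define real numbers $s=h+1-k\lfloor (h+1)/k\rfloor$ and $f=h/k-\lfloor h/k\rfloor$. Then $G$ has a $k$-partition $(V_1,\dots,V_k)$ such that both
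\begin{itemize}
\item[(i)] $e(V_1,\dots,V_k)\ge\frac{k-1}{k}e(G)+\frac{k-1}{2k}h-\frac{(s-1)(k-1-s)}{2k}$ and
\item[(ii)] $\max_{i\in[k]}e(G[V_i])\le\frac{e(G)}{k^2}+\frac{k-1}{2k^2}h-\frac{f(1-f)}{2}$.
\end{itemize}
\end{thm}

Every complete graph is extremal for (i), and $K_{kq+1}$ is extremal for (i) and (ii) at once. The small gain in (ii) over \eqref{eq:BSmax} is what allows us to solve Problem~\ref{prob:2}.

\begin{cor}\label{cor:problems}
For every $k\ge2$, the answer to Problem~\ref{prob:1} is yes, and $c(k)=k/2$.
\end{cor}

Both proofs use the scheme of \cite{BS99,XY09,GNYZ}: take an optimal cut, shrink a part that is too heavy, set it aside, and apply induction to the rest. In the weighted case the difficulty is that the remaining graph may have too large a maximum degree. In \cite{GNYZ} this is repaired by adding a vertex to the part that was set aside, but doing so may cost too much of the cut. We keep such additions optional and optimize over them afresh at every step. An exchange argument (Claim~\ref{cl:exchange}) then takes the place of the degree bound. In the unweighted case we break ties among maximum cuts, as Kuang and Wang \cite{KW} do, and move two non-adjacent vertices together to gain $k-1$ edges.

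For $S\subseteq V(G)$ and $v\in V(G)$, let $w_S(v)$ be the weight of the edges from $v$ to $S$. For disjoint sets $S,S'$, let $w(S,S')=\sum_{v\in S}w_{S'}(v)$. The \emph{internal weight} of a partition is $\sum_i w(G[V_i])$. In the proofs we allow empty parts. This is harmless when $n\ge k$, because moving a vertex into an empty part increases the weight of no part. Binomial coefficients $\binom y2=y(y-1)/2$ are used for real $y$.

\section{Judicious $k$-partitions of weighted graphs}\label{sec:weighted}

For an integer $m\ge2$ and a real number $N\ge m$, let
\[
\beta_m(N)=\frac1m-\frac{m-1}{mN}+\frac{c_m}{mN(N-1)}
=\frac{(N-\lfloor m/2\rfloor)(N-\lceil m/2\rceil)}{mN(N-1)}\ge0 .
\]
Part (i) of Theorem~\ref{thm:weighted} says that the internal weight is at most $\beta_k(n)w(G)$. The first lemma is the averaging bound of \cite{GNYZ}, with a real parameter in place of the order.

\begin{lemma}\label{lem:balanced}
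Let $H$ be a weighted graph of order $n$, let $m\ge2$, and let $N\ge\max\{n,m\}$. Then $V(H)$ can be split into $m$ parts, with sizes differing by at most one, so that the internal weight is at most $\beta_m(N)w(H)$.
\end{lemma}

\begin{proof}
This is trivial if $n\le m$, so let $n\ge m+1$. Let $s$ be the remainder of $n$ modulo $m$. A uniformly random partition with the prescribed sizes puts two given vertices in the same part with probability
\[
\frac{n^2-mn+s(m-s)}{mn(n-1)}\le\beta_m(n),
\]
since $s(m-s)\le c_m+m-1$. Moreover, $\beta_m(n)\le\beta_m(N)$, because for $y\ge m+1$ we have
$my^2\beta_m'(y)=m-1-c_m\frac{2y-1}{(y-1)^2}\ge m-1-\frac{3c_m}{m}>0$.
\end{proof}

Fix a weighted graph $G$, an integer $k\ge2$ and a real number $T\ge0$. A set $S\subseteq V(G)$ is \emph{light} if $w(G[S])\le T$, and \emph{heavy} otherwise. The next lemma is the statement we prove by induction. In it, the sets $X_i$ have already been set aside, and $m$ parts remain to be formed from $R$.

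\begin{lemma}\label{lem:stage}
Let $2\le m\le k$, and let $(R,X_{m+1},\dots,X_k)$ be a partition of $V(G)$ in which every $X_i$ is light. Let $N\ge\max\{|R|,m\}$ be real, put $W=w(G[R])$, and define $\delta$, $\theta$ and $r_i$ by
\[
W=m^2T-\binom m2\delta,\qquad \theta=\frac{2W}{mN},\qquad r_i=\min\{\delta,\,T-w(G[X_i])\}.
\]
Suppose that
\begin{equation}\label{eq:hyp}
\theta\le\delta\qquad\text{and}\qquad \Delta_w(G)\le m\delta+\sum_{i>m}r_i .
\end{equation}
Then $V(G)$ has a partition into $k$ light sets with internal weight at most
\[
\sum_{i>m}w(G[X_i])+\beta_m(N)W .
\]
\end{lemma}

\begin{proof}
We use induction on $m$. The base case $m=2$ is dealt with after Claim~\ref{cl:peel}. The lemma is trivial if $W=0$ or $|R|\le m$, so assume that $\theta>0$ and $|R|\ge m+1$. Note that
\begin{equation}\label{eq:beta}
\beta_m(N)W=\frac Wm-\frac{(m-1)\theta}{2}+\frac{c_m\theta}{2(N-1)} .
\end{equation}

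An \emph{extension} is a partition $(Y_1,\dots,Y_m,X_{m+1}\cup Z_{m+1},\dots,X_k\cup Z_k)$ of $V(G)$, where the sets $Y_j$ and $Z_i$ partition $R$, every $Z_i$ has at most one vertex, and every $X_i\cup Z_i$ is light. If $|R|\le2m$, we also require that $|Y_j|\le2$ for all $j$.

Choose an extension of minimum internal weight. By Lemma~\ref{lem:balanced}, applied to $G[R]$ with all $Z_i$ empty, its internal weight satisfies the required bound. We are therefore done unless some $Y_j$ is heavy, say $Y=Y_1$. Put $R_0=\bigcup_jY_j$ and $Z=\bigcup_iZ_i$.

\begin{claim}\label{cl:exchange}
If $v\in Y$ and $w_Y(v)>\delta$, then $w_{R_0}(v)\le m\delta+w(Y\setminus\{v\},Z)$.
\end{claim}

\begin{proof}
We first show that, for each $i>m$,
\begin{equation}\label{eq:exchange}
w_{X_i}(v)+w(Y\setminus\{v\},Z_i)\ge r_i .
\end{equation}
Suppose not. Then $w_{X_i}(v)<T-w(G[X_i])$, so $X_i\cup\{v\}$ is light. Replacing $Z_i$ by $\{v\}$ and $Y$ by $(Y\setminus\{v\})\cup Z_i$ thus gives another extension. The internal weight changes by
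\[
w_{X_i}(v)+w(Y\setminus\{v\},Z_i)-w_Y(v)-w(Z_i,X_i)<r_i-w_Y(v)<0,
\]
a contradiction. Summing \eqref{eq:exchange} over $i$ gives
\[
\Delta_w(G)\ge w_{R_0}(v)+\sum_{i>m}w_{X_i}(v)\ge w_{R_0}(v)+\sum_{i>m}r_i-w(Y\setminus\{v\},Z),
\]
and the claim follows from \eqref{eq:hyp}.
\end{proof}

For a light set $X\subseteq Y$, define $p$, $x$, $r$ and $g$ by
\[
p=|X|,\qquad x=w(G[X]),\qquad r=\min\{\delta,T-x\},\qquad \sum_{y\in X}w_R(y)=m(x+T+g).
\]

\begin{claim}\label{cl:peel}
There is a non-empty light set $X\subseteq Y$ such that
\begin{equation}\label{eq:peel}
g+r\ge T-x\qquad\text{and}\qquad (p-1)(g+r)\ge2x,
\end{equation}
and such that $p=1$ if $|R|\le2m$.
\end{claim}

\begin{proof}
Starting from $Y$, repeatedly delete a vertex of maximum weighted degree in the current induced subgraph, until a light set $X$ remains. If $|Y|=2$, delete a vertex for which $w_{R_0}$ is smallest. Singletons are light, so $X\ne\emptyset$, and $p=1$ if $|R|\le2m$.

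Let $v$ be the last vertex deleted and let $a=w_X(v)$. As $X\cup\{v\}$ is heavy, $a>T-x$. As $v$ has maximum degree in $G[X\cup\{v\}]$, we have $(p+1)a\ge2(x+a)$, that is, $(p-1)a\ge2x$. Hence it suffices to prove that $g+r\ge a$.

If $|R|>2m$, then any vertex of $Y$ may be moved to any other $Y_j$, so minimality gives
\begin{equation}\label{eq:local}
w_{R_0}(y)\ge m\,w_Y(y)\qquad\text{for all }y\in Y.
\end{equation}

\medskip\noindent{\bf Case 1: at least two vertices were deleted.}
Then $|Y|\ge3$, so $|R|>2m$. Let $v'$ be the vertex deleted just before $v$. In $G[X\cup\{v,v'\}]$ its degree is at least that of $v$, so $w_X(v')\ge a$. By \eqref{eq:local}, $\sum_{y\in X}w_R(y)\ge m(2x+2a)$. Thus $g\ge x+2a-T>a$.

\medskip\noindent{\bf Case 2: $Y=X\cup\{v\}$.}
We first check that
\begin{equation}\label{eq:two}
\sum_{y\in Y}w_{R_0}(y)\ge m(2x+2a)\qquad\text{and}\qquad\sum_{y\in X}w_{R_0}(y)\ge m(2x+a).
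\end{equation}
For $|R|>2m$ this follows from \eqref{eq:local}. Let $|R|\le2m$, so that $Y$ is a pair of weight $a$ and $x=0$. For each $j\ge2$ we have $w(Y,Y_j)\ge2a$. Indeed, if $|Y_j|\le1$, then either vertex of $Y$ may be moved to $Y_j$. If $|Y_j|=2$, then each of the two other ways of splitting $Y\cup Y_j$ into pairs has internal weight at least $a$. This gives the first inequality in \eqref{eq:two}, and the second follows from the choice of $v$.

If $a\le\delta$, then $r=T-x$, and the second inequality in \eqref{eq:two} gives $g\ge x+a-T=a-r$. If $a>\delta$, then the first inequality and Claim~\ref{cl:exchange} give
\[
\sum_{y\in X}w_R(y)=\sum_{y\in Y}w_{R_0}(y)-w_{R_0}(v)+w(X,Z)\ge m(2x+2a-\delta).
\]
Hence $g\ge a+(a-(T-x)-\delta)\ge a-r$, where the last step uses $a\ge\max\{\delta,T-x\}$.
\end{proof}

Fix $X$ as in Claim~\ref{cl:peel}. Since $r\le T-x$, we have $g\ge0$. Put $R'=R\setminus X$, $W'=w(G[R'])$ and $\gamma=mg/(m-1)\ge g$. Then $W'=W+x-m(x+T+g)$. Using $W=m^2T-\binom m2\delta$ and $T-x\le g+r$, we obtain
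\begin{align}
x+\frac{W'}{m-1}&=\frac Wm-\frac\delta2-\gamma,\label{eq:gain}\\
W'&\le(m-1)^2T-\binom m2\delta+(m-1)r.\label{eq:rest}
\end{align}

Suppose that $m=2$. By \eqref{eq:rest}, $W'\le T-\delta+r\le T$, so $R'$ is light. By \eqref{eq:gain}, $x+W'\le W/2-\theta/2=\beta_2(N)W$. Thus $(R',X,X_3,\dots,X_k)$ is the required partition.

From now on let $m\ge3$. We shall apply the induction hypothesis to $(R',X,X_{m+1},\dots,X_k)$. Define $\delta'$ by $W'=(m-1)^2T-\binom{m-1}{2}\delta'$. Then \eqref{eq:rest} gives $(m-2)\delta'\ge m\delta-2r$. As $r\le\delta$, it follows that
\[
\delta'\ge\delta\qquad\text{and}\qquad(m-1)\delta'+r\ge m\delta .
\]
So the second condition in \eqref{eq:hyp} holds for the new partition. Next, put
\[
\sigma=\frac{N-1}{m},\qquad P=\min\{p,2\sigma\},\qquad
N'=\max\left\{N-P,\frac{2W'}{(m-1)\theta}\right\},\qquad
\theta'=\frac{2W'}{(m-1)N'} .
\]
We have $\sigma\ge1$, $N'\ge|R'|$ and
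\begin{equation}\label{eq:N}
N'\ge N-2\sigma=(m-2)\sigma+1\ge m-1 .
\end{equation}
Also $\theta'\le\theta\le\delta\le\delta'$. Hence the induction hypothesis applies with $m-1$ and $N'$, and it remains to show that
\begin{equation}\label{eq:goal}
x+\beta_{m-1}(N')W'\le\beta_m(N)W .
\end{equation}

\begin{claim}\label{cl:average}
$(m-2)(\theta-\theta')\le\delta-\theta+2\gamma$.
\end{claim}

\begin{proof}
Write $A=\delta-\theta+2\gamma\ge0$. We may assume that $\theta'<\theta$, so that $N'=N-P$. By \eqref{eq:gain}, $N'\theta'=N\theta-\delta-2x-2\gamma$, and therefore
\[
N'(\theta-\theta')=A+2x-(P-1)\theta .
\]
By \eqref{eq:N}, it is enough to prove that
\begin{equation}\label{eq:enough}
2x\le(P-1)\theta+(\sigma-1)A .
\end{equation}
If $p\le\sigma$, then $P=p$, and \eqref{eq:peel} gives $2x\le(p-1)(\delta+g)\le(p-1)(\theta+A)$, as required.

Let $p>\sigma$. Then $p\ge2$, so $|R|>2m$ and $\sigma\ge2$. From \eqref{eq:peel} and $r\le T-x$ we get $(p+1)x\le(p-1)(T+g)$. Also $2mT=N\theta+(m-1)\delta\le m(\sigma\theta+\delta)$. Consequently,
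\[
2x\le\frac{p-1}{p+1}\bigl(\sigma\theta+\delta+2g\bigr)\le\frac{p-1}{p+1}(\sigma+1)\theta+A .
\]
The coefficient of $\theta$ is at most $p-1$ since $p>\sigma$, and at most $2\sigma-1$ since $\sigma\ge2$. So it is at most $P-1$, and \eqref{eq:enough} follows.
\end{proof}

Claim~\ref{cl:average} and \eqref{eq:gain} yield
\[
x+\frac{W'}{m-1}-\frac{(m-2)\theta'}{2}\le\frac Wm-\frac{(m-1)\theta}{2}.
\]
It remains to compare the last terms in \eqref{eq:beta}. For $m\ge4$, the ratio $c_{m-1}/c_m$ equals $\frac{m-4}{m-2}$ if $m$ is even and $\frac{m-3}{m-1}$ if $m$ is odd. As $c_2=c_3=0$, we have $c_{m-1}\le\frac{m-2}{m}c_m$ for all $m\ge3$. By \eqref{eq:N}, $N'-1\ge\frac{m-2}{m}(N-1)$. Together with $\theta'\le\theta$, this gives
\[
\frac{c_{m-1}\theta'}{2(N'-1)}\le\frac{c_m\theta}{2(N-1)} .
\]
Adding the last two displayed inequalities proves \eqref{eq:goal}, and with it the lemma.
\end{proof}

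\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Apply Lemma~\ref{lem:stage} with $m=k$, $R=V(G)$, $N=n$ and
\[
T=\frac{w(G)}{k^2}+\frac{k-1}{2k^2}\Delta_w(G).
\]
Then $\delta=\Delta_w(G)/k$ and $\theta=d_w(G)/k$, so \eqref{eq:hyp} holds. The resulting partition has light parts, which is (ii), and internal weight at most $\beta_k(n)w(G)$, which is (i).
\end{proof}

As observed in \cite{GNYZ}, each of the two bounds is tight. With unit weights, $K_n$ attains (i) when $n\equiv\lfloor k/2\rfloor$ or $\lceil k/2\rceil\pmod k$, and it attains (ii) when $n\equiv1\pmod k$.

\section{Judicious $k$-partitions of unweighted graphs}\label{sec:unweighted}

In this section $d(v)$ is the degree of $v$, and $d_S(v)$ is the number of its neighbours in $S$. An edge is \emph{internal} if both of its ends lie in one part. For an integer $k\ge1$ and a real number $y\ge0$, let
\[
\tau_k(y)=\max_{j\in\mathbb Z_{\ge0}}\left(jy-k\binom{j+1}{2}\right).
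\]
On the interval $[kj,k(j+1)]$ the maximum is attained at $j$, so $\tau_k$ has slope $j$ there. For an integer $n$, the value $\tau_k(n)$ is the least number of internal edges in a partition of $K_n$ into $k$ parts. In particular, $\tau_1(y)\ge\binom y2$ for all $y\ge0$, by convexity of $\binom y2$.

With $\nu=h+1$ and $s$ as in Theorem~\ref{thm:unweighted}, we have
\[
\tau_k(\nu)=\frac{\nu^2-k\nu+s(k-s)}{2k}=\frac{e(G)}{k}-\frac{k-1}{2k}h+\frac{(s-1)(k-1-s)}{2k}.
\]
So part (i) of the theorem says that there are at most $\tau_k(\nu)$ internal edges. For the cut alone, this follows from the standard method of averaging over colour classes.

\begin{lemma}\label{lem:colour}
Let $G$ have $\binom\nu2$ edges, where $\nu\ge1$ is real. Then $G$ is $\lfloor\nu\rfloor$-colourable, and a maximum $k$-cut of $G$ has at most $\tau_k(\nu)$ internal edges.
\end{lemma}

\begin{proof}
In a proper colouring with the fewest colours, every two classes are joined by an edge. Hence $G$ has a proper colouring with $n=\lfloor\nu\rfloor$ classes, some possibly empty. We may assume that $n>k$.

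Let $\rho=\tau_k(n)/\binom n2$. Distributing the classes among the $k$ parts at random, as evenly as possible, leaves $\rho\binom\nu2$ internal edges on average. Deleting a random vertex from an optimally partitioned $K_{n+1}$ shows that $\rho\le\tau_k(n+1)/\binom{n+1}{2}$. Thus $\rho\binom y2\le\tau_k(y)$ for $y=n$ and for $y=n+1$. On $[n,n+1]$ the left side is convex and the right side is linear, so the inequality holds for $y=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
We use induction on $k$, allowing empty parts and graphs of any order. The base case $k=2$ is covered within the argument. Put $u=h/k$ and $q=\lfloor u\rfloor$, so that $u=q+f$ and $\nu=ku+1$. The right side of (ii) equals
\[
T=T(u)=\binom{u+1}{2}-\frac{f(1-f)}{2}=\binom{q+1}{2}+fu .
\]
This is a continuous increasing function of $u$ alone. If $q=0$, then $G$ is $k$-colourable by Lemma~\ref{lem:colour}, and we are done. So let $q\ge1$. Put $t=\lfloor T\rfloor$, and note that $\binom{q+1}{2}\le t<\binom{q+2}{2}$.

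Call a set \emph{light} if it spans at most $t$ edges, and \emph{heavy} otherwise. By Lemma~\ref{lem:colour}, we may assume that every maximum $k$-cut has a heavy part. If $Y$ and $Y'$ are parts of a maximum $k$-cut and $y\in Y$, then $d_{Y'}(y)\ge d_Y(y)$. In particular, $d(y)\ge k\,d_Y(y)$.

\begin{claim}\label{cl:set}
There is a light set $X$ such that $x=e(G[X])$ and $D=\sum_{y\in X}d(y)$ satisfy one of the following:
\begin{itemize}
\item[(a)] $x=\binom{q+1}{2}$ and $D\ge k(q+1)^2$;
\item[(b)] $x\ge\min\left\{t+1-q,\binom{q+1}{2}-1\right\}$ and $D\ge k(x+t+2)-1$.
\end{itemize}
\end{claim}

\begin{proof}
{\bf Case 1: some maximum $k$-cut has a part $Y$ spanning at least $t+2$ edges.}
Take a minimal heavy subset of $Y$, and delete from it a vertex of minimum degree in the subgraph it induces. The remaining set is light. It spans at least $t+1-q$ edges if that degree is at most $q$, and at least $\binom{q+1}{2}$ edges otherwise. Extend it to a maximal light subset $X$ of $Y$.

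There are at least $t+2-x$ edges between $X$ and $Y\setminus X$. This is clear if $|Y\setminus X|=1$. Otherwise it holds because each vertex of $Y\setminus X$ has at least $t+1-x\ge1$ neighbours in $X$. Hence $D\ge k(2x+t+2-x)$, and (b) holds.

\medskip\noindent{\bf Case 2: no part of a maximum $k$-cut spans more than $t+1$ edges.}
Choose a maximum $k$-cut with as few heavy parts as possible, and let $Y$ be a heavy part. Let $H$ be $G[Y]$ with its isolated vertices removed. Then $\binom{q+1}{2}<e(H)=t+1\le\binom{q+2}{2}$. If $H$ is complete, then $H=K_{q+2}$, and any $q+1$ of its vertices form a set satisfying (a). So assume that $H$ is not complete.

Let $v,v'$ be non-adjacent vertices of $H$. We show that
\begin{equation}\label{eq:pair}
d(v)+d(v')\ge k\bigl(d_Y(v)+d_Y(v')\bigr)+k-1 .
\end{equation}
If this fails, then one of the $k-1$ other parts, say $Y'$, has $d_{Y'}(v)=d_Y(v)$ and $d_{Y'}(v')=d_Y(v')$. Moving $v$ to $Y'$ keeps the cut maximum and makes $Y\setminus\{v\}$ light. By the choice of the cut, $Y'\cup\{v\}$ is heavy. As $v$ and $v'$ are non-adjacent, moving $v'$ to $Y'$ as well still keeps the cut maximum. But $Y'\cup\{v,v'\}$ spans at least $t+2$ edges, contrary to the assumption of this case. This proves \eqref{eq:pair}.

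Next we find $z\in V(H)$ such that $H-z$ is not complete and either $d_Y(z)\le q$ or $e(H-z)=\binom{q+1}{2}-1$. Let $z_0$ have minimum degree in $H$. Then $d_Y(z_0)\le q$, since $e(H)\le\binom{q+2}{2}$ and $H\ne K_{q+2}$. If $H-z_0$ is not complete, take $z=z_0$.

Otherwise $H-z_0=K_\ell$ with $\ell\le q+1$, and $z_0$ has both a neighbour and a non-neighbour in this clique. If it has two non-neighbours, let $z$ be one of them; then $d_Y(z)=\ell-1\le q$. If it has only one, let $z$ be a neighbour of $z_0$. Then $d_Y(z)=\ell$ and $H-z$ is $K_\ell$ minus an edge, which is as required whether $\ell\le q$ or $\ell=q+1$.

The set $X=V(H)\setminus\{z\}$ is light, satisfies the lower bound on $x$ in (b), and contains two non-adjacent vertices. By \eqref{eq:pair},
\[
D\ge k\bigl(2x+d_Y(z)\bigr)+k-1=k(x+t+2)-1 .\qedhere
\]
\end{proof}

Fix $X$ as in Claim~\ref{cl:set}, and put $b=x-\binom{q+1}{2}$, so that $-q\le b\le q$. Define
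\[
\eta=\begin{cases}b/q&\text{if }b>0,\\ b/(q+1)&\text{if }b\le0,\end{cases}
\qquad\qquad
\psi(y)=\binom\nu2-\binom{\nu-y}{2}=kuy-\binom y2 .
\]
Then $|\eta|\le1$. Also $\eta\le kf$, because $b\le fu\le kqf$. Deleting $X$ from $G$ removes $D-x$ edges.

\begin{claim}\label{cl:removed}
$D-x\ge\psi(q+1+\eta)$ and $D-x\ge\psi(u)+\frac{f(1-f)}{2}$.
\end{claim}

\begin{proof}
We shall use the identity $\binom{q+1}{2}-\binom u2=(1-f)(q+f/2)$. If (a) holds, then $\eta=0$ and
\[
D-x\ge k(q+1)^2-\binom{q+1}{2}\ge\psi(q+1)=\psi(u)+(1-f)\left(ku-q-\frac f2\right),
\]
which gives both inequalities.

Suppose that (b) holds. As $t+1>T$, we have
\begin{equation}\label{eq:D}
D-x\ge kT+(k-1)(x+1).
\end{equation}
Put $B=\binom{q+1}{2}+q\eta$. Expanding gives $(q+1+\eta)u-T=B+f(1+\eta-f)$ and $\binom{q+1+\eta}{2}=B+\frac{\eta(1+\eta)}{2}$. Since $f(1+\eta-f)\le(1+\eta)^2/4$ and $|\eta|\le1$,
\[
\psi(q+1+\eta)-kT\le(k-1)B+(1+\eta)\,\frac{k+(k-2)\eta}{4}\le(k-1)\left(B+\frac{1+\eta}{2}\right).
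\]
We have $B=x$ if $b>0$, and $B=x-\eta$ if $b\le0$. In both cases $B+(1+\eta)/2\le x+1$, so the first inequality follows from \eqref{eq:D}.

For the second, note that $\psi(u)=kT+k\frac{f(1-f)}{2}+(k-1)\binom u2$. By \eqref{eq:D} and $k+1\le3(k-1)$, it suffices to show that
\[
x+1-\binom u2\ge\frac{3f(1-f)}{2}.
\]
If $x\ge t+1-q$, the left side exceeds $T+1-u-\binom u2\ge7/8$, while the right side is at most $3/8$. If $x+1\ge\binom{q+1}{2}$, the left side is at least $(1-f)(q+f/2)$, which suffices as $q\ge f$.
\end{proof}

Write $e(G-X)=\binom{\nu-p}{2}$, where $p\le\nu-1$ is real. Then $D-x=\psi(p)$. The function $\psi$ is strictly increasing for $y\le\nu-1$, and $q+1+\eta\le q+1+kf\le\nu-1$. So Claim~\ref{cl:removed} gives
\begin{equation}\label{eq:p}
p\ge q+1+\eta\qquad\text{and}\qquad p\ge u .
\end{equation}

We now split $G-X$ into $k-1$ light sets with at most $\tau_{k-1}(\nu-p)$ internal edges. If $k=2$, then Claim~\ref{cl:removed} gives
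\[
e(G-X)\le\binom{\nu-u}{2}-\frac{f(1-f)}{2}=T,
\]
and also $e(G-X)\le\tau_1(\nu-p)$, so a single set will do. If $k\ge3$, then $h(G-X)=\nu-p-1\le(k-1)u$. As $T(\cdot)$ is increasing, the induction hypothesis provides the required sets. Together with $X$, they form a partition satisfying (ii).

To prove (i), we must show that $x+\tau_{k-1}(\nu-p)\le\tau_k(\nu)$. We have
\[
\tau_k(\nu)=\binom{q+1}{2}+\tau_{k-1}(\nu-q-1),
\]
since both maxima are attained at $j=q$ if $\nu\le k(q+1)$, and at $j=q+1$ otherwise. So it suffices to show that
\begin{equation}\label{eq:last}
\tau_{k-1}(\nu-p)\le\tau_{k-1}(\nu-q-1)-b .
\end{equation}
If $b>0$, then $\nu-q-1-\eta\ge\nu-q-1-kf=(k-1)q$. To the right of $(k-1)q$ the slope of $\tau_{k-1}$ is at least $q$, so \eqref{eq:last} follows from \eqref{eq:p} and $b=q\eta$.

If $b\le0$, then \eqref{eq:p} gives $\nu-p\le\nu-q-1+|\eta|$ and $\nu-p\le(k-1)u+1\le(k-1)(q+2)$. To the left of $(k-1)(q+2)$ the slope lies between $0$ and $q+1$, so \eqref{eq:last} follows from $-b=(q+1)|\eta|$.
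\end{proof}

For $G=K_n$ we have $\nu=n$, so (i) is exactly the size of a maximum $k$-cut. For $G=K_{kq+1}$ the bound in (ii) is $\binom{q+1}{2}$, and every $k$-partition has a part with at least $q+1$ vertices.

\begin{proof}[Proof of Corollary~\ref{cor:problems}]
Take the partition given by Theorem~\ref{thm:unweighted}. Since $(s-1)(k-1-s)\le(k-2)^2/4$, it satisfies \eqref{eq:BScut} and \eqref{eq:BSmax}.

Next, $(s-1)(k-1-s)\le k^2f(1-f)$. Indeed, the left side is negative if $s<1$, and it equals $kf(k-2-kf)$ if $s\ge1$. Let $I$ be the number of internal edges. Then (i) and (ii) give $k\,e(G[V_i])+I\le2e(G)/k$ for every $i$. Therefore
\[
\binom{k+1}{2}e(G[V_i])+\frac k2\sum_{j\ne i}e(G[V_j])=\frac k2\bigl(k\,e(G[V_i])+I\bigr)\le e(G),
\]
and $c(k)\ge k/2$.

The reverse inequality was noted in \cite{BS02}. In $K_{2k+1}$, the largest part spans at least $3$ edges and $I\ge k+2$. For this part the left side above is thus at least $e(K_{2k+1})$. Equality forces $\sum_{j\ne i}e(G[V_j])=k-1>0$, so $k/2$ cannot be increased.
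\end{proof}

\section{Discussions}\label{sec:disc}

For $k=3$, Kuang and Wang \cite{KW} have the cut bound $\frac23e(G)+\frac13h$. This exceeds the bound in Theorem~\ref{thm:unweighted}(i) only when $1<s<2$, and then the two agree after rounding up. To see this, write $h=3q+\xi$ with $0<\xi<1$. Our bound gives $3I-e(G)\le-h+\xi(1-\xi)/2<-3q$, and hence $3I-e(G)\le-3q-1<-h$. So Theorem~\ref{thm:unweighted} contains their main theorem.

The cut bound in Theorem~\ref{thm:unweighted} is exact for complete graphs of every order. The one in Theorem~\ref{thm:weighted}, as conjectured in \cite{GNYZ}, is exact only when $n\equiv\lfloor k/2\rfloor$ or $\lceil k/2\rceil\pmod k$. We expect the following sharper form to hold, but we have not proved it.

\begin{conj}
For $n\ge k\ge2$, every weighted graph $G$ of order $n$ has a $k$-partition that satisfies Theorem~\ref{thm:weighted}(ii) and has internal weight at most $\tau_k(n)\,w(G)/\binom n2$.
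\end{conj}

The proof of Lemma~\ref{lem:stage} does not give this, because the set $X$ may have far fewer or far more than $|R|/m$ vertices. We then have no control over the residue of $|R'|$ modulo $m-1$, and must allow for the worst one.

\end{document}
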